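\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{A Second Fundamental Theorem for Self-Dual Codes over Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\cwe{\operatorname{cwe}}
\def\Fun{\mathsf{Fun}}
\def\Lag{\mathfrak{L}}
\def\rad{\mathfrak{r}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QZ{\mathbb{Q}/\mathbb{Z}}
\def\ee{\mathbf{e}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{abstract}
In this paper, we determine all linear relations among the weight
enumerators of self-dual codes, for every finite ring, every Type and
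every genus. They are spanned by explicit alternating sums, each supported
on the codes containing a fixed isotropic subcode. This complements the
first fundamental theorem of Gleason, Runge and Nebe--Rains--Sloane. It
also gives all relations among the invariants of a Weil representation
attached to self-dual isotropic subgroups, and among the Jacobi theta
functions of even unimodular lattices. The proof uses a partial Fourier
transform to reduce to semisimple modules, where we study the neighbour
relation.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite module over a finite ring $R$, equipped with a
non-degenerate form and a family of quadratic maps. Let $\Lag(V)$ be the
set of Lagrangian submodules of $V$, known in coding theory as self-dual
isotropic codes. For each $g\geq 0$ there is a linear map
\begin{equation}\label{theta}
\theta_g:\CC[\Lag(V)]\longrightarrow \Fun(V^g),\qquad
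[L]\longmapsto \mathbf{1}_{L^g},
\end{equation}
where $\Fun(V^g)$ is the space of complex functions on $V^g$. This map
appears under several names.
\begin{itemize}
\item For a code $L$, the function $\theta_g[L]$ is the full weight
enumerator of genus $g$. Its symmetrization is the complete weight
enumerator.
\item For a discriminant form $V$, it is an invariant vector of the Weil
representation of genus $g$.
\item For a stochastic Lagrangian subspace $L$, it is an operator commuting
with a tensor power of the Clifford group on $g$ qudits.
\end{itemize}

Gleason \cite{Gleason} showed that the weight enumerators of binary
self-dual codes span the invariants of a finite group. Runge \cite{Runge}
extended this to higher genus. Later, Nebe, Rains and Sloane
\cite[Chapter 5]{NRS} proved it for all Types over products of matrix rings
over finite chain rings. In the language of classical invariant theory,
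these are \emph{first fundamental theorems}: they describe the image of
$\theta_g$. A \emph{second fundamental theorem} should give generators of
the kernel.

Over finite fields, the kernel has a spectral description. The
decomposition of $\CC[\Lag(V)]$ for a classical space is due to Stanton
\cite{Stanton}. Nebe \cite{Nebe} identified the relations among complete
weight enumerators with a sum of eigenspaces of a Kneser--Hecke operator,
and such operators over chain rings were studied in \cite{FHLN}. For the
Clifford commutant, linear independence in large genus was proved in
\cite{GNW}, and a basis for any number of qubits was found in \cite{BELMO}.
For discriminant forms in genus one, dimensions and generators of the space
of invariants were studied in \cite{ES,MS,Zemel}. Bieker \cite{Bieker}
found the relations for the hyperbolic forms $(\ZZ/N)^2\oplus(\ZZ/p)^2$,
with $p$ a prime dividing $N$. As far as we know, generators of the kernel
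have not been determined in general, even for discriminant forms in genus
one.

The purpose of this paper is to solve this problem for all $R$, $V$ and
$g$. For a discriminant form the answer is as follows. Let $H$ be an
isotropic subgroup such that $H^\perp/H$ is a split quadratic space of
dimension $2g+2$ over some $\FF_p$. The Lagrangians containing $H$ fall into
two families $\Lag^+$ and $\Lag^-$, and
\begin{equation}\label{twofamilies}
\sum_{L\in\Lag^+}\mathbf{1}_{L^g}=\sum_{L\in\Lag^-}\mathbf{1}_{L^g}.
\end{equation}
We prove that \emph{every linear relation is a linear combination of these}.
The general statement is Theorem \ref{MainTh}. It has the following
features.
\begin{itemize}
\item The ring need not be commutative or principal, and the prime $2$ is
allowed.
\item Each generator is supported on a semisimple subquotient, whose length
depends only on $g$ and on one simple $R$-module.
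\item Whenever the first fundamental theorem holds, we get a presentation of
the invariant ring of the Clifford--Weil group, see Corollary \ref{codes}.
\end{itemize}

Several ingredients are classical. The neighbour relation goes back to
Kneser \cite{Kneser}, and the case $g=0$ of our theorem is the connectedness
of the neighbour graph. Lemma \ref{regular} is the usual parameter
computation for dual polar graphs \cite[Section 9.4]{BCN}, which we repeat
to treat all Types at once. Describing a Lagrangian by a subgroup and an
alternating form is standard, compare \cite{Ostrik}. The dual data used in
Section \ref{RelII} are modelled on the homology invariant of abelian covers
of surfaces \cite{Edmonds}. The main step is the reduction from arbitrary
modules to semisimple ones in Section \ref{RelII}.

\section{Lagrangian submodules}

Let $R$ be a finite ring with an anti-automorphism $r\mapsto r^J$ and a unit
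$\varepsilon$. Let $V$ be a finite left $R$-module with a non-degenerate
biadditive form $b:V\times V\to\QZ$ such that
\begin{equation}
b(rx,y)=b(x,r^Jy),\qquad b(x,y)=b(y,\varepsilon x).
\end{equation}
Let $\Phi$ be a family of maps $\phi:V\to\QZ$, each given with an element
$r_\phi\in R$ such that
\begin{equation}\label{polar}
\phi(x+y)=\phi(x)+\phi(y)+b(x,r_\phi y).
\end{equation}
A finite representation of a form ring in the sense of \cite{NRS} provides
such data.

Write $\ell(X)$ for the length of a module $X$. Its dual is
$X^*=\Hom_\ZZ(X,\QZ)$, with $(r^J\xi)(x)=\xi(rx)$. For a submodule
$H\subseteq V$, the left and right annihilators agree. They form a submodule
$H^\perp$, and $V/H^\perp\cong H^*$.

We call $H$ \emph{isotropic} if $H\subseteq H^\perp$ and every
$\phi\in\Phi$ vanishes on $H$. We call it \emph{Lagrangian} if moreover
$H=H^\perp$. By (\ref{polar}), a sum of mutually orthogonal isotropic
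submodules is isotropic. All Lagrangians have length $\ell(V)/2$, so the
\emph{distance}
\[
d(L,L')=\ell(L/L\cap L')
\]
is symmetric. An element of $\ker\theta_g$ is called a \emph{relation}.

If $H$ is isotropic, then $b$ and $\Phi$ descend to the \emph{residue}
$H^\perp/H$. We identify $\Lag(H^\perp/H)$ with the set of Lagrangians of
$V$ containing $H$. This preserves distances. A relation of the residue is a
relation of $V$, as one sees by pulling functions back to $(H^\perp)^g$ and
extending by zero.

\begin{Lemma}\label{gate}
Let $H$ be isotropic and $L$ Lagrangian. Then $L^H=(L\cap H^\perp)+H$ is
Lagrangian, and for every Lagrangian $L'\supseteq H$,
\[
d(L,L')=d(L^H,L')+\ell(H/H\cap L).
\]
\end{Lemma}
\begin{proof}
The module $L^H$ is an orthogonal sum of isotropic submodules, and
$(L^H)^\perp=(L+H)\cap H^\perp=L^H$. Since $H\subseteq L'\subseteq H^\perp$,
we have $L^H\cap L'=(L\cap L')+H$. The two summands meet in $L\cap H$, which
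gives the formula.
\end{proof}

For a finite module $A$, let $\wedge A$ be the abelian group generated by
biadditive symbols $x\wedge y$, for $x,y\in A$, subject to
\begin{equation}\label{wedge}
rx\wedge y=x\wedge r^Jy,\qquad
x\wedge y=-y\wedge\varepsilon x,\qquad
x\wedge r_\phi x=0\quad(\phi\in\Phi).
\end{equation}
Put $\Omega(A)=\Hom_\ZZ(\wedge A,\QZ)$.

Fix a Lagrangian $L_0$ and let $\pi:V\to V/L_0$ be the projection. For a
submodule $A\subseteq V/L_0$, denote
\[
\Lag_A=\{L\in\Lag(V):\pi(L)=A\},\qquad
C_A=\pi^{-1}(A)^\perp\subseteq L_0.
\]
The form $b$ identifies $L_0/C_A$ with $A^*$. Thus $\omega\in\Omega(A)$
defines an $R$-linear map $h_\omega:A\to L_0/C_A$ by
$b(x,h_\omega y)=\omega(x\wedge y)$.

\begin{Lemma}\label{torsor}
If $\Lag_A$ is nonempty, then $\Omega(A)$ acts simply transitively on it by
\[
L+\omega=\{v+u:\ v\in L,\ u\in L_0,\ u+C_A=h_\omega(\pi v)\}.
\]
\end{Lemma}
\begin{proof}
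For $L\in\Lag_A$ we have $L+L_0=\pi^{-1}(A)$, so $L\cap L_0=C_A$ and
\[
\pi^{-1}(A)/C_A=L/C_A\oplus L_0/C_A,\qquad L/C_A\cong A.
\]
The members of $\Lag_A$ correspond to the isotropic complements of
$L_0/C_A$. A complement is the graph of an $R$-linear map $h:A\to L_0/C_A$.
Such maps correspond to biadditive forms $\omega(x,y)=b(x,hy)$ with
$\omega(rx,y)=\omega(x,r^Jy)$. On the graph,
\[
b(x+hx,y+hy)=\omega(x,y)+\omega(y,\varepsilon x),\qquad
\phi(x+hx)=\omega(x,r_\phi x).
\]
So the graph is isotropic exactly when $\omega$ respects (\ref{wedge}).
\end{proof}

\begin{Eg}\label{EgDisc}
Let $(V,Q)$ be a discriminant form of exponent $N$, with associated bilinear
form $b$. Take $R=\ZZ/N$, $\varepsilon=1$, $\Phi=\{Q\}$ and $r_Q=1$. Then
$\wedge A$ is the exterior square of the abelian group $A$.
\end{Eg}

\begin{Eg}\label{EgBinary}
Take $R=\FF_2$, $V=\FF_2^N$ and $b(x,y)=\frac12x\cdot y$. For
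$\Phi=\varnothing$, the Lagrangians are the binary self-dual codes. For
$\Phi=\{\frac14\operatorname{wt}\}$, they are the doubly even self-dual
codes.
\end{Eg}

\begin{Eg}\label{EgClifford}
Take $R=\ZZ/N$ and $V=R^k\oplus R^k$, with
$b((x,y),(x',y'))=(x\cdot x'-y\cdot y')/N$. Let $N'=N$ for odd $N$ and
$N'=2N$ for even $N$. Let $\Phi$ consist of $(x\cdot x-y\cdot y)/N'$ and of
the pairing with the all-ones vector. For prime $N$, the Lagrangians are the
stochastic Lagrangian subspaces of \cite{GNW}, and $\theta_g[L]$ is the
matrix of the associated operator on $k$ copies of $g$ qudits.
\end{Eg}

\section{Elementary modules}

Let $S$ be a simple $R$-module. Define integers $q$, $n_S$ and $s$ by
\begin{equation}
q=|\End_R(S)|,\qquad |S|=q^{n_S},\qquad s=|\Omega(S)|.
\end{equation}
The submodule lattice of $S^m$ is the subspace lattice of $\FF_q^m$. Since
$R/\operatorname{Ann}(S)\cong S^{n_S}$ as a module,
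\begin{equation}\label{generators}
S^m\text{ is generated by $g$ elements}\iff m\leq gn_S.
\end{equation}
Write $[k]=(q^k-1)/(q-1)$, and $\qbin{m}{k}$ for the Gaussian binomial
coefficient. We will use the $q$-binomial theorem
\begin{equation}\label{qbinomial}
\sum_{k=0}^m(-1)^kq^{\binom k2}\qbin{m}{k}z^k=\prod_{i=0}^{m-1}(1-q^iz).
\end{equation}

We say that $V$ is \emph{split} if $V=L_0\oplus L_1$ for two Lagrangians. It
is \emph{elementary of type $S$ and rank $m$} if one can take
$L_0\cong S^m$. In that case $L_1\cong(S^*)^m$.

In the next two lemmas, $V$ is elementary of type $S$ and rank $m$, with
$S\cong S^*$.

\begin{Lemma}\label{residue}
For every isotropic $H$, the residue $H^\perp/H$ is elementary of type $S$
and rank $m-\ell(H)$. If $\ell(H)=m-1$, then $H$ lies in exactly $s+1$
Lagrangians.
\end{Lemma}
\begin{proof}
For the first assertion we may assume by induction that $H$ is simple. If
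$H\subseteq L_0$, then $H^\perp/H=L_0/H\oplus(L_1\cap H^\perp)$ is
elementary, and similarly if $H\subseteq L_1$.

Otherwise the projections $X_0\subseteq L_0$ and $X_1\subseteq L_1$ of $H$
are simple. Choose a decomposition $L_0=S_1\oplus\cdots\oplus S_m$ into
simple modules such that $S_1=X_0$ and
$L_0\cap X_1^\perp=\bigoplus_{i\neq j}S_i$ for some $j$. Let
$L_1=S_1'\oplus\cdots\oplus S_m'$ be the dual decomposition, so that
$X_1=S_j'$. If $j=1$, replace $S_1$ by $H$. If $j\neq1$, exchange $S_j$ and
$S_j'$. In both cases we get a new splitting with $H\subseteq L_0$.

In rank one, every Lagrangian other than $L_0$ is a complement of $L_0$.
There are $s$ of them by Lemma \ref{torsor}.
\end{proof}

Let $\mathcal{A}$ be the space of matrices indexed by $\Lag(V)$ whose
$(L,L')$ entry depends only on $d(L,L')$.

\begin{Lemma}\label{regular}
The space $\mathcal{A}$ is an algebra, whose structure constants in the
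basis of distance matrices depend only on $q,s,m$. The number of Lagrangians
at distance $k$ from a given one is
\begin{equation}\label{spheres}
s^kq^{\binom k2}\qbin{m}{k}.
\end{equation}
\end{Lemma}
\begin{proof}
Call two Lagrangians \emph{neighbours} if their distance is $1$. Let
$d(L,L')=k$. Each maximal submodule $H$ of $L'$ lies in $s$ neighbours of
$L'$, and each neighbour arises from one $H$. Lemma \ref{gate} gives two
cases.
\begin{itemize}
\item If $H\supseteq L\cap L'$, one of these neighbours is at distance $k-1$
from $L$, and the others are at distance $k$. There are $[k]$ such $H$.
\item Otherwise $L'=L^H$, and all $s$ neighbours are at distance $k+1$ from
$L$. There are $q^k[m-k]$ such $H$.
\end{itemize}
Hence the distance matrices $D_k$ satisfy
\[
D_1D_k=sq^{k-1}[m-k+1]D_{k-1}+(s-1)[k]D_k+[k+1]D_{k+1},
\]
with $D_{-1}=D_{m+1}=0$. So $\mathcal{A}=\CC[D_1]$. Counting pairs of
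neighbours between consecutive spheres around $L$ gives (\ref{spheres}).
\end{proof}

\begin{Rmk}
For split orthogonal, unitary and symplectic spaces over $\FF_q$, one has
$s=1$, $\sqrt q$ and $q$ respectively.
\end{Rmk}

\section{The second fundamental theorem}

Fix $g\geq0$. Let $V$ be arbitrary, and let $H$ be an isotropic submodule
whose residue is elementary of type $S$ and rank $m$. We define \emph{basic
relations} in two cases.
\begin{itemize}
\item If $S\cong S^*$ and $m=gn_S+1$, then for each Lagrangian
$L\supseteq H$ put
\begin{equation}\label{basic1}
\rho(H,L)=\sum_{L'\supseteq H}(-s)^{-d(L,L')}\,[L'].
\end{equation}
\item If $S\not\cong S^*$ and $m=2gn_S+1$, let $L$ be the Lagrangian with
$L/H\cong S^m$, and put
\begin{equation}\label{basic2}
\rho(H,L)=\sum_{k=0}^m(-1)^kq^{-k(m-k)/2}
\sum_{\substack{L'\supseteq H\\ d(L,L')=k}}[L'].
\end{equation}
\end{itemize}
A residue of a residue is a residue, so the basic relations of $H^\perp/H$
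are basic relations of $V$ for every isotropic $H$.

\begin{Th}\label{MainTh}
For all data $(R,V,b,\Phi)$ and all $g\geq0$, the kernel of $\theta_g$ is
the linear span of the basic relations (\ref{basic1}) and (\ref{basic2}).
\end{Th}

In particular, the functions $\mathbf{1}_{L^g}$ are linearly independent if
and only if $V$ has no residue of the two kinds above. The proof occupies
Sections \ref{RelI} and \ref{RelII}. We first give examples and two
consequences.

\begin{Eg}\label{EgDisc2}
In Examples \ref{EgDisc} and \ref{EgClifford}, each simple module is some
$\FF_p$. It is self-dual, with $n_S=s=1$. The parity of $d(L,L')$ separates
the two families of Lagrangians in a split quadratic space. So the basic
relations are exactly (\ref{twofamilies}).
\end{Eg}

\begin{Eg}
In Example \ref{EgBinary}, assume that Lagrangians exist. The relevant $H$
are the isotropic codes of dimension $N/2-g-1$ containing the all-ones
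vector. For doubly even codes $s=1$, and we get (\ref{twofamilies}) again.
For general self-dual codes $s=2$, and the relations are generated by
$\sum_{L'\supseteq H}(-2)^{\dim(L\cap L')}[L']$ with $L\supseteq H$.
\end{Eg}

Now regard $V$ as an alphabet, and equip $V^N$ with the coordinatewise sums
of $b$ and of each $\phi$. The direct sum of codes makes
\[
\mathcal{C}=\bigoplus_{N\geq0}\CC[\Lag(V^N)/\mathfrak{S}_N]
\]
a commutative algebra. Identify $(V^N)^g$ with $(V^g)^N$. The \emph{complete
weight enumerator} is the algebra homomorphism
\[
\cwe_g:\mathcal{C}\longrightarrow\CC[z_v:v\in V^g],\qquad
[L]\longmapsto\sum_{(v_1,\ldots,v_N)\in L^g}z_{v_1}\cdots z_{v_N}.
\]

\begin{Coro}\label{codes}
The kernel of $\cwe_g$ is spanned by the images of the basic relations of
the modules $V^N$. In particular, if the complete weight enumerators span
the invariant ring of the Clifford--Weil group of genus $g$, then this ring
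is the quotient of $\mathcal{C}$ by the basic relations.
\end{Coro}
\begin{proof}
In degree $N$, the map $\cwe_g$ is obtained from $\theta_g$ by taking
$\mathfrak{S}_N$-coinvariants. This functor is exact over $\CC$.
\end{proof}

Next, fix $g\geq1$ and a point $\tau$ of the Siegel upper half space of
degree $g$. The \emph{Jacobi theta function} of a lattice
$\Lambda\subset\mathbb{R}^n$ is
\[
\vartheta_\Lambda(z)=\sum_{x\in\Lambda^g}
\exp\big(\pi i\operatorname{tr}(x^{\mathsf t}x\,\tau)
+2\pi i\operatorname{tr}(x^{\mathsf t}z)\big),\qquad z\in\CC^{n\times g}.
\]

\begin{Coro}\label{lattices}
The linear relations among the Jacobi theta functions of even unimodular
lattices in $\mathbb{R}^n$ are spanned by the identities
\[
\sum_{\Lambda\in\Lag^+}\vartheta_\Lambda
=\sum_{\Lambda\in\Lag^-}\vartheta_\Lambda.
\]
Here $\Lag^\pm$ are the two families of even unimodular overlattices of an
even lattice whose discriminant form is a split quadratic space
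$\FF_p^{2g+2}$.
\end{Coro}
\begin{proof}
By uniqueness of Fourier coefficients, a finite sum
$\sum a_\Lambda\vartheta_\Lambda$ vanishes if and only if
$\sum a_\Lambda\mathbf{1}_{\Lambda^g}=0$. Let $F$ be the part of the latter
sum coming from one commensurability class, and let $M$ be the intersection
of the lattices occurring in $F$. Then $F$ is $M^g$-periodic and supported
on $(M^\vee)^g$.

A lattice in another class meets $\mathbb{Q}M$ in rank less than $n$. So $F$
vanishes outside finitely many proper real subspaces. These cannot cover a
coset of $M^g$, hence $F=0$. Now apply Example \ref{EgDisc2} to $M^\vee/M$.
\end{proof}

\begin{Rmk}
Setting $z=0$ gives relations among ordinary Siegel theta series. Corollary
\ref{lattices} does not assert that all relations among those series arise
in this way.
\end{Rmk}

\section{Relations (I)}\label{RelI}

In this section we show that the basic relations lie in $\ker\theta_g$, and
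we prove Theorem \ref{MainTh} for split semisimple modules. When a simple
module $S$ is given, put $t=gn_S$.

\begin{Prop}\label{holds1}
The element (\ref{basic1}) is a relation.
\end{Prop}
\begin{proof}
We may assume $H=0$, so $V$ is elementary of rank $t+1$. Let $x\in V^g$ and
let $X$ be the submodule generated by its components. If $X$ is not
isotropic, every $\mathbf{1}_{(L')^g}$ vanishes at $x$.

Otherwise $X^\perp/X$ is elementary of some rank $m'\geq1$, by
(\ref{generators}) and Lemma \ref{residue}. Put $j=\ell(X/X\cap L)$. By
Lemma \ref{gate} and (\ref{spheres}), the value of $\theta_g\rho(0,L)$ at
$x$ is
\[
\sum_{L'\supseteq X}(-s)^{-d(L,L')}
=(-s)^{-j}\sum_{k}(-1)^kq^{\binom k2}\qbin{m'}{k}.
\]
This is zero by (\ref{qbinomial}) with $z=1$.
\end{proof}

\begin{Prop}\label{selfdual}
Theorem \ref{MainTh} holds if $V$ is elementary of type $S\cong S^*$.
\end{Prop}
\begin{proof}
Let $m$ be the rank. If $m\leq t$, every Lagrangian is generated by $g$
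elements, so $\theta_g$ is injective. Assume $m>t$. We regard
$\CC[\Lag(V)]$ as a space of functions with its standard Hermitian product.
Let $K$ be the space of relations orthogonal to all basic relations. We must
show $K=0$.

Consider the positive semidefinite matrix
\[
T=\theta_g^*\theta_g+\sum_{H,L}\rho(H,L)\rho(H,L)^*,
\]
whose kernel is $K$. We claim that $T\in\mathcal{A}$. The $(L',L'')$ entry
of the first term is $|L'\cap L''|^g$. In the second term, $H$ runs through
all isotropic submodules of length $m-t-1$, by Lemma \ref{residue}. A given
$H$ contributes only if $H\subseteq L'\cap L''$. Its contribution then
depends only on $d(L',L'')$, by Lemma \ref{regular} applied to $H^\perp/H$.
The number of such $H$ also depends only on $d(L',L'')$. This proves the
claim.

The orthogonal projection onto $K$ is a polynomial in $T$, so it lies in
$\mathcal{A}$. Its column at a Lagrangian $L$ is therefore a function
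$f\in K$ of the form $f(L')=u(d(L,L'))$. It suffices to show $f=0$.

Let $0\leq j\leq m-t-1$. Choose $L'$ at distance $j$ from $L$, and a
submodule $H\subseteq L'$ of length $m-t-1$ containing a complement of
$L\cap L'$. Then $\ell(H/H\cap L)=j$. By Lemma \ref{gate} and
(\ref{spheres}), the orthogonality of $f$ and $\rho(H,L^H)$ reads
\[
\sum_{k=0}^{t+1}(-1)^kq^{\binom k2}\qbin{t+1}{k}\,u(j+k)=0.
\]
By (\ref{qbinomial}), the characteristic roots of this recurrence are
$1,q^{-1},\ldots,q^{-t}$. So $u(d)$ is a polynomial of degree at most $t$ in
$q^{m-d}$. Equivalently, it is a linear combination of the $\qbin{m-d}{i}$
with $0\leq i\leq t$.

Now $\qbin{m-d(L,L')}{i}$ counts the submodules $X\subseteq L$ of length $i$
contained in $L'$. Thus $f$ is a linear combination of the indicator
functions of the sets $\{L':L'\supseteq X\}$ with $\ell(X)\leq t$. Each such
$X$ is generated by some $x\in V^g$, and the indicator function is
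$L'\mapsto(\theta_g[L'])(x)$. Hence $f$ is orthogonal to $\ker\theta_g$.
Since $f\in\ker\theta_g$, we get $f=0$.
\end{proof}

\begin{Prop}\label{nonselfdual}
The element (\ref{basic2}) is a relation, and Theorem \ref{MainTh} holds if
$V$ is elementary of type $S\not\cong S^*$.
\end{Prop}
\begin{proof}
Write $V=W\oplus W'$ with Lagrangians $W\cong S^m$ and $W'\cong(S^*)^m$.
They have no common composition factor. So the Lagrangians of $V$ are
\[
L_C=C\oplus(C^\perp\cap W')
\]
for the submodules $C\subseteq W$, and $d(W,L_C)=\ell(W/C)$. The Fourier
transform along $(W')^g$ is an isomorphism $\Fun(V^g)\to\Fun(W^{2g})$. It
sends $\theta_g[L_C]$ to $q^{t\ell(W/C)}\mathbf{1}_{C^{2g}}$.

Suppose $m=2t+1$. Then $\theta_g\rho(0,W)$ is sent to
\[
\sum_{C\subseteq W}\mu(C,W)\mathbf{1}_{C^{2g}},\qquad
\mu(C,W)=(-1)^kq^{\binom k2}\ \text{ for }k=\ell(W/C).
\]
Any $2g$ elements of $W$ generate a proper submodule $X$, and
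$\sum_{C\supseteq X}\mu(C,W)=0$ by (\ref{qbinomial}). This proves the first
assertion.

Now let $m$ be arbitrary. If $\ell(C)>2t$, choose $C_0\subseteq C$ with
$\ell(C/C_0)=2t+1$. The basic relation for $H=C_0\oplus(C^\perp\cap W')$
expresses $[L_C]$ in terms of the $[L_{C'}]$ with $C'\subsetneq C$. So modulo
basic relations, every relation is supported on those $C$ with
$\ell(C)\leq2t$. Each of these is generated by $2g$ elements. Evaluating at
generators of a maximal $C$ in the support shows that such a relation is
zero.
\end{proof}

\begin{Prop}\label{semisimple}
Theorem \ref{MainTh} holds if $V$ is split and semisimple.
\end{Prop}
\begin{proof}
Write $V=L_0\oplus L_1$, and let $V(S)=L_0(S)\oplus L_1(S)$ be the
$S$-isotypic component. It is orthogonal to $V(S')$ unless $S'\cong S^*$. If
$S\cong S^*$, then $V(S)$ is elementary. Otherwise $V(S)$ and $V(S^*)$ are
orthogonal sums of isotropic submodules, so $V(S)\oplus V(S^*)$ is
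elementary.

Thus $V$ is an orthogonal sum of elementary modules $V_1,\ldots,V_a$, no two
having a common composition factor. It follows that
$\Lag(V)=\prod\Lag(V_i)$, and $\theta_g$ is the tensor product of the maps
for the $V_i$. Its kernel is spanned by the tensors having a relation of
$V_i$ in one position $i$, and a single Lagrangian $M_j$ in each position
$j\neq i$. Such a tensor is a relation of the residue at
$\bigoplus_{j\neq i}M_j$, which is $V_i$. Apply Propositions \ref{selfdual}
and \ref{nonselfdual}.
\end{proof}

\section{Relations (II)}\label{RelII}

In this section $V$ is arbitrary. We may assume that it has a Lagrangian
$L_0$, and we use the notation of Lemma \ref{torsor}. Write
$\ee(a)=\exp(2\pi\sqrt{-1}\,a)$.

For each $A$ with $\Lag_A\neq\varnothing$, choose $L_A\in\Lag_A$. For
$\beta\in\wedge A$, put
\begin{equation}
E_{A,\beta}=\sum_{\omega\in\Omega(A)}\ee(-\omega(\beta))\,[L_A+\omega].
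\end{equation}
By Lemma \ref{torsor}, these elements form a basis of $\CC[\Lag(V)]$. By
\emph{terms below $A$} we mean a linear combination of Lagrangians $L$ with
$\pi(L)\subsetneq A$.

For any module $A$ and $\beta\in\wedge A$, call the pair $(A,\beta)$
\emph{admissible} if there are elements $x_1,y_1,\ldots,x_g,y_g$ generating
$A$ such that
\[
\beta=x_1\wedge y_1+\cdots+x_g\wedge y_g.
\]

\begin{Prop}\label{triangular}
The functions $\theta_gE_{A,\beta}$ with $(A,\beta)$ admissible are linearly
independent. If $(A,\beta)$ is not admissible, there is a relation of the
form
\begin{equation}\label{leading}
E_{A,\beta}+(\text{terms below }A).
\end{equation}
In particular, the admissible pairs with $\Lag_A\neq\varnothing$ index a
basis of the image of $\theta_g$.
\end{Prop}
\begin{proof}
For $x,y\in V^g$ and $z\in\CC[\Lag(V)]$, define
\[
\lambda_{x,y}(z)=\sum_{u\in L_0^g}(\theta_gz)(y+u)\,
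\ee\Big(\sum_i b(x_i,u_i)\Big).
\]
By Fourier inversion on $L_0^g$, the element $z$ is a relation if and only
if all $\lambda_{x,y}(z)$ vanish. Let $\langle x,y\rangle\subseteq V/L_0$ be
the submodule generated by all $\pi x_i$ and $\pi y_i$.

Let $L\in\Lag_A$. The set of $u\in L_0^g$ with $y+u\in L^g$ is empty unless
$\pi y\in A^g$, and it is then a coset of $C_A^g$. The character sum over
this coset vanishes unless $\pi x\in A^g$. Therefore
\begin{equation}\label{value}
\lambda_{x,y}([L])=
\begin{cases}
|C_A|^g\,\ee\big(\sum_i b(x_i,u_i)\big),&\langle x,y\rangle\subseteq A,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
where $u\in L_0^g$ is any element with $y+u\in L^g$.

Replacing $L$ by $L+\omega$ adds $h_\omega(\pi y_i)$ to $u_i$. This
multiplies (\ref{value}) by $\ee\big(\omega(\sum\pi x_i\wedge\pi y_i)\big)$.
By orthogonality of characters,
\begin{equation}\label{support}
\lambda_{x,y}(E_{A,\beta})\neq0\iff
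\langle x,y\rangle\subseteq A\ \text{ and }\
\sum_i\pi x_i\wedge\pi y_i=\beta\ \text{ in }\wedge A.
\end{equation}

Consider a nontrivial linear combination of admissible elements. Choose a
pair $(A,\beta)$ occurring in it with $A$ maximal, and let $x,y$ lift
generators witnessing its admissibility. By (\ref{support}),
$\lambda_{x,y}$ is nonzero on $E_{A,\beta}$ and zero on all other terms.
This proves the independence.

For the second assertion, let $A'\subseteq\pi(L)$ be a submodule. The
Lagrangian
\[
L'=L^{C_{A'}}=(L\cap\pi^{-1}(A'))+C_{A'}
\]
belongs to $\Lag_{A'}$. If $\langle x,y\rangle=A'$, the same $u$ can be used
in (\ref{value}) for $L$ and for $L'$. Hence
\[
\lambda_{x,y}([L])=\big(|C_{\pi(L)}|/|C_{A'}|\big)^g\,\lambda_{x,y}([L']).
\]
If instead $A'\not\subseteq\pi(L)$, then $\lambda_{x,y}([L])=0$ for these
$x,y$. Consequently, for every $z$ and $A'$ there is $z'\in\CC[\Lag_{A'}]$
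such that
\begin{equation}\label{correction}
\lambda_{x,y}(z-z')=0\quad\text{whenever }\langle x,y\rangle=A'.
\end{equation}

Let $(A,\beta)$ be non-admissible, and start with $z=E_{A,\beta}$. By
(\ref{support}), $\lambda_{x,y}(z)=0$ unless
$\langle x,y\rangle\subsetneq A$. Run through the proper submodules $A'$ of
$A$ in order of non-increasing size, each time replacing $z$ by $z-z'$ as in
(\ref{correction}). By (\ref{value}), this changes $\lambda_{x,y}(z)$ only
when $\langle x,y\rangle\subseteq A'$. So the vanishing already obtained is
preserved, and the final $z$ is a relation of the form (\ref{leading}).
\end{proof}

Let $\rad$ be the Jacobson radical of $R$. It is nilpotent and stable under
$J$. The next lemma shows that admissibility can be tested modulo $\rad$.

\begin{Lemma}\label{lifting}
Let $\bar A=A/\rad A$, and let $\bar\beta\in\wedge\bar A$ be the image of
$\beta\in\wedge A$. If $(\bar A,\bar\beta)$ is admissible, then so is
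$(A,\beta)$.
\end{Lemma}
\begin{proof}
Let $N_k\subseteq\wedge A$ be the subgroup generated by the $u\wedge a$ with
$u\in\rad^kA$ and $a\in A$. By (\ref{wedge}) it also contains the
$a\wedge u$. Comparing presentations gives $\wedge\bar A=(\wedge A)/N_1$.

Lift the given generators of $\bar A$ to elements $x_i,y_i\in A$. They
generate $A$ by Nakayama's lemma, and the error $\beta-\sum x_i\wedge y_i$
lies in $N_1$. Suppose it lies in $N_k$ for some $k\geq1$. By (\ref{wedge}),
\[
u\wedge r^Jy_i=ru\wedge y_i,\qquad
u\wedge r^Jx_i=-x_i\wedge\varepsilon ru.
\]
Since the $x_i,y_i$ generate $A$, the error can be written as
\[
\sum_i(u_i\wedge y_i+x_i\wedge v_i)\qquad\text{with }u_i,v_i\in\rad^kA.
\]
The elements $x_i+u_i$ and $y_i+v_i$ still generate $A$, and their error is
$-\sum u_i\wedge v_i$. This lies in $N_{k+1}$, because $v_i\in\rad A$ and
scalars can be moved to the first argument. As $N_k=0$ for large $k$, the
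process ends with error zero.
\end{proof}

\begin{Prop}\label{local}
If $(A,\beta)$ is not admissible, then the span of the basic relations
contains an element of the form (\ref{leading}).
\end{Prop}
\begin{proof}
Let $L\in\Lag_A$, and put
\[
H=L\cap\pi^{-1}(\rad A),\qquad V'=H^\perp/H.
\]
Then $L/H\cong\bar A$ and $H^\perp=L+C_{\rad A}$. Since
$L_0+H=\pi^{-1}(\rad A)$, we also have $L_0^H=C_{\rad A}+H$. Hence the
Lagrangians $L/H$ and $L_0'=L_0^H/H$ span $V'$, and by length they are
complementary. So $V'\cong\bar A\oplus\bar A^*$ is split and semisimple, and
$\pi$ identifies $V'/L_0'$ with $\bar A$.

Regard $\Omega(\bar A)$ as a subgroup of $\Omega(A)$. By Lemma
\ref{torsor}, the Lagrangians of $V'$ mapping onto $\bar A$ are the
$L+\omega$ with $\omega\in\Omega(\bar A)$. Every other Lagrangian of $V'$,
viewed in $V$, has image strictly contained in $A$.

By Lemma \ref{lifting}, the pair $(\bar A,\bar\beta)$ is not admissible.
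Proposition \ref{triangular}, applied to $V'$ and $L_0'$, gives a relation
of $V'$ of the form
\[
z_L=\sum_{\omega\in\Omega(\bar A)}\ee(-\omega(\beta))\,[L+\omega]
+(\text{terms below }A).
\]
By Proposition \ref{semisimple}, $z_L$ is a linear combination of basic
relations. Now let $\eta$ run through coset representatives of
$\Omega(\bar A)$ in $\Omega(A)$. Then
\[
\sum_\eta\ee(-\eta(\beta))\,z_{L_A+\eta}
=E_{A,\beta}+(\text{terms below }A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTh}]
The basic relations lie in $\ker\theta_g$ by Propositions \ref{holds1} and
\ref{nonselfdual}. By Proposition \ref{local} and induction on $|A|$, every
element of $\CC[\Lag(V)]$ is congruent, modulo their span, to a linear
combination of admissible $E_{A,\beta}$. If the element is a relation, this
combination is zero by Proposition \ref{triangular}.
\end{proof}

\end{document}
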